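\documentclass[twoside]{article}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[all,cmtip]{xy}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\par\textsc{Step #1} (#2):}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{MainThm}{Main Theorem}
\swapnumbers
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}

\begin{document}

\title{Continuity of Dirac Spectra via the Min-Max Principle}
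\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} A theorem of Nowaczyk says that the Dirac eigenvalues of a
closed spin manifold can be listed in non-decreasing order by functions
$\lambda_j$, $j\in\Z$, on the space of all Riemannian metrics, in such a way that
the functions $\arsinh\lambda_j$ are equicontinuous in the
$\mathcal{C}^1$-topology. We give a short proof. The classical min-max principle,
applied to the resolvent at a real point, compares the $j$-th eigenvalues of two
nearby metrics with a relative error independent of $j$. This replaces both the
analytic perturbation theory and the rearrangement of eigenvalue branches in the
original argument.

\tableofcontents

\section{Introduction and Statement of the Results}

Throughout, $M$ is a closed spin manifold of dimension $m\geq1$ with a fixed
topological spin structure, and $\Rm(M)$ is the set of smooth Riemannian metrics
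on $M$ with the $\mathcal{C}^1$-topology. Each $g\in\Rm(M)$ determines a spinor
bundle $\Sigma^gM$ and a Dirac operator $\Dirac^g$. This operator is self-adjoint
in $L^2(\Sigma^gM)$ with domain $H^1(\Sigma^gM)$, its resolvent is compact, and
its spectrum is bounded neither above nor below, see \cite[Sec.~1.3]{Ginoux}.

Such a spectrum has no lowest element, so an ordered list of the eigenvalues is
determined only up to a shift of the index. To describe how the list varies with
$g$, we use the following notions from \cite{Now}.

\begin{Def}[spaces of spectra]
Let $\Mon$ be the set of non-decreasing functions $u:\Z\to\R$ with
$u(j)\to\pm\infty$ as $j\to\pm\infty$. The \emph{shift} of $u$ by $k\in\Z$ is
$(u.k)(j):=u(j+k)$, and $\pi:\Mon\to\Conf:=\Mon/\Z$ is the projection onto the set
of shift classes. These sets are topologized by the distances
\begin{align*}
  d_a(u,v):=\sup_{j\in\Z}|\arsinh u(j)-\arsinh v(j)|, &&
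  \bar d_a(\pi u,\pi v):=\inf_{k\in\Z}d_a(u,v.k),
\end{align*}
which take values in $[0,\infty]$.
\end{Def}

Shifts are isometries, and $\pi$ and the evaluations $u\mapsto u(j)$ are
continuous.

\begin{Def}[enumerations]
We call $u\in\Mon$ an \emph{enumeration} of an operator $T$ if it takes each value
$\lambda\in\R$ exactly $\dim\ker(T-\lambda)$ times. For $c\in\R$ let $\spc_c^g$ be
the unique enumeration of $\Dirac^g$ with
\begin{align*}
  \spc_c^g(-1)<c\leq\spc_c^g(0).
\end{align*}
The enumerations of $\Dirac^g$ are precisely the shifts of $\spc_c^g$. Their common
class is denoted by $\overline{\spc}^g\in\Conf$.
\end{Def}

Our aim is a simple proof of the main result of \cite{Now}.

\begin{MainThm}[Nowaczyk]\label{MainSpec}
There is a map $\widehat{\spc}:\Rm(M)\to\Mon$ for which the diagram
\begin{align*}
  \xymatrix{
    & (\Mon,d_a)\ar[d]^-{\pi}\\
    (\Rm(M),\mathcal{C}^1)\ar[r]^-{\overline{\spc}}\ar[ur]^-{\widehat{\spc}}
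    & (\Conf,\bar d_a)}
\end{align*}
commutes and all three maps are continuous.
\end{MainThm}

In terms of the individual eigenvalues this reads as follows.

\begin{MainThm}[Nowaczyk]\label{MainFun}
There are continuous functions $\lambda_j:\Rm(M)\to\R$, $j\in\Z$, with
$\lambda_j\leq\lambda_{j+1}$, whose values at each $g$ are the eigenvalues of
$\Dirac^g$ repeated according to multiplicity, and for which the family
$(\arsinh\lambda_j)_{j\in\Z}$ is equicontinuous.
\end{MainThm}

\begin{proof}[Proof of Main Theorem \ref{MainFun}]
Put $\lambda_j(g):=\widehat{\spc}^g(j)$. Commutativity of the diagram says that
$\widehat{\spc}^g$ is an enumeration of $\Dirac^g$. Continuity of $\widehat{\spc}$
for $d_a$ is the asserted equicontinuity.
\end{proof}

\begin{Rem}[earlier work]
Continuity on a bounded spectral interval is classical, see
\cite[Prop.~7.1]{Baer}. Douglas and Kaminker \cite[Sec.~3]{DK} glue local
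enumerations into global ones for families without spectral flow. The additional
difficulty in Main Theorem~\ref{MainSpec} is uniformity in $j$.

The $\arsinh$-scale goes back to Lott \cite[Prop.~1]{Lott}, who estimates analytic
eigenvalue branches under a curvature bound. The proof in \cite[Sec.~4]{Now} also
uses such branches. It joins two operators by a holomorphic family, applies the
theorems in \cite[Ch.~VII]{Kato} on the existence and growth of the branches, and
makes the constants uniform in the family. Since branches may cross, the resulting
bijection between the spectra is then turned into a shift by sorting and a
diagonal argument. Finally, $\pi$ is shown to be a covering and $\overline{\spc}$
is lifted. The recent continuity theorem of Qiu and Wu \cite{QW} for weighted
spectra is deduced from \cite[Thm.~4.10]{Now}, and so rests on the same analysis.
\end{Rem}

\begin{Rem}[idea of the proof]
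Choose a real number $c\notin\spec\Dirac^g$ and count the eigenvalues starting
from $c$. The numbers $(\spc_c^g(j)-c)^{-1}$, $j\geq0$, are then the positive
eigenvalues of the compact operator $(\Dirac^g-c)^{-1}$ in decreasing order, so the
ordinary min-max principle applies to them. We bound the change of the resolvent by
a small multiple of its \emph{absolute value}. This gives a small relative error
for all eigenvalues at once, which is what $d_a$ requires. The min-max principle
compares eigenvalues of equal index, so there are no branches to follow and nothing
to sort. From the proof in \cite{Now} we keep the identification of the spinor
bundles and the final use of the lifting theorem.
\end{Rem}

Section~\ref{SctBackground} states the three standard facts that we use.
Section~\ref{SctComparison} contains the eigenvalue comparison and its history, and
Section~\ref{SctProof} applies it to Dirac operators. The further results of
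\cite[Sec.~5]{Now}, on moduli spaces and diffeomorphisms with non-zero spectral
flow, are not treated here. Granting Section~\ref{SctProof}, we can conclude at
once.

\begin{proof}[Proof of Main Theorem \ref{MainSpec}]
By Theorem~\ref{ThmCovering}, the pairs $(g,u)$ in which $u$ is an enumeration of
$\Dirac^g$ form a covering space of $\Rm(M)$. As a convex subset of a normed space,
$\Rm(M)$ is simply connected and locally path-connected. By
Theorem~\ref{ThmLifting} the covering has a continuous section
$g\mapsto(g,\widehat{\spc}^g)$. Then $\overline{\spc}=\pi\circ\widehat{\spc}$, and
this map is continuous because $\pi$ is.
\end{proof}

\section{Background Results}\label{SctBackground}

The first fact allows us to regard all Dirac operators as acting in one Hilbert
space. It follows from the local formula for the Dirac operator, as we recall in
the appendix.

\begin{Thm}[{change of metric, cf.\ \cite{BG,Maier}}]\label{ThmIdent}
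Fix $g\in\Rm(M)$. Each $\Dirac^h$, $h\in\Rm(M)$, is unitarily equivalent to an
operator $\Dirac^h_g$ in $L^2(\Sigma^gM)$ with domain $H^1(\Sigma^gM)$, such that
\begin{align*}
  \|\Dirac^h_g-\Dirac^g\|_{H^1\to L^2}=O(\|h-g\|_{\mathcal{C}^1})
  \qquad\text{as } h\to g.
\end{align*}
\end{Thm}

\begin{Thm}[{min-max principle, \cite[Ch.~28]{Lax}}]\label{ThmMinMax}
Let $A$ be a compact self-adjoint operator with infinitely many positive
eigenvalues $\mu_0(A)\geq\mu_1(A)\geq\dots>0$, repeated according to multiplicity.
Then
\begin{align*}
  \mu_j(A)=\max_{\dim V=j+1}\ \min_{x\in V,\ \|x\|=1}\langle Ax,x\rangle .
\end{align*}
In particular, $A\leq A'$ implies $\mu_j(A)\leq\mu_j(A')$ for any two such
operators.
\end{Thm}

\begin{Thm}[{lifting theorem, \cite[Props.~1.33, 1.34]{Hatcher}}]\label{ThmLifting}
A covering of a simply connected, locally path-connected space has exactly one
continuous section through each point of its total space.
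\end{Thm}

\section{Comparison of Discrete Operators}\label{SctComparison}

In this section we work in an arbitrary Hilbert space $H$.

\begin{Def}[discrete operator]
A self-adjoint operator $T$ in $H$ is called \emph{discrete} if it has compact
resolvent and is bounded neither above nor below. We write $\spc_T$ for its
enumeration with $\spc_T(-1)<0\leq\spc_T(0)$.
\end{Def}

\begin{Lem}[relative comparison]\label{LemComparison}
Let $S$ and $T$ be discrete operators with the same domain. Suppose that $T$ is
invertible and $\eta:=\|(S-T)T^{-1}\|<1$. Then $S$ is invertible and
\begin{align}\label{EqComparison}
  \forall j\in\Z:\quad 1-\eta\leq\frac{\spc_S(j)}{\spc_T(j)}\leq1+\eta .
\end{align}
\end{Lem}

\begin{proof}
Put $K:=(S-T)T^{-1}$. Since $\|K\|<1$, the operator $S=(1+K)T$ is invertible. The
inverses $A:=T^{-1}$ and $B:=S^{-1}$ are compact and self-adjoint, and $A=B(1+K)$.

\step{1}{an inequality between the inverses}
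We claim that
\begin{align}\label{EqSandwich}
  B-\eta|B|\leq A\leq B+\eta|B| .
\end{align}
Taking adjoints in $A-B=BK$ gives $A-B=K^*B$. Hence, for either sign, the
operators $X:=\pm(A-B)$ and $Y:=\eta|B|\geq0$ satisfy
$\|Xx\|\leq\eta\|Bx\|=\|Yx\|$ for all $x\in H$. If $X\leq Y$ were false, the
compact self-adjoint operator $X-Y$ would have a unit eigenvector $x$ with an
eigenvalue $\mu>0$. But then
\begin{align*}
  \|Xx\|^2=\|Yx+\mu x\|^2=\|Yx\|^2+2\mu\langle Yx,x\rangle+\mu^2>\|Yx\|^2 .
\end{align*}
This contradiction proves \eqref{EqSandwich}.

\step{2}{min-max}
The positive eigenvalues of $A$, in decreasing order, are $1/\spc_T(j)$, $j\geq0$.
Since $\eta<1$, the functions $t\mapsto t\pm\eta|t|$ preserve sign and order, so
the positive eigenvalues of $B\pm\eta|B|$ are $(1\pm\eta)/\spc_S(j)$, $j\geq0$. By
\eqref{EqSandwich} and Theorem~\ref{ThmMinMax},
\begin{align*}
  \frac{1-\eta}{\spc_S(j)}\leq\frac{1}{\spc_T(j)}\leq\frac{1+\eta}{\spc_S(j)},
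\end{align*}
which is \eqref{EqComparison} for $j\geq0$. For $j<0$, apply this case to the pair
$-S,-T$. It has the same $\eta$, and $\spc_{-T}(-1-j)=-\spc_T(j)$, and likewise for
$S$.
\end{proof}

\begin{Rem}[origin of the estimate]
The estimate \eqref{EqComparison} is known. For matrices it is due to Veseli\'c and
Slapni\v{c}ar \cite{VS}. More general versions, which allow essential spectrum,
were proved by Veseli\'c \cite[Thm.~4.13]{Ves} with analytic perturbation theory,
and by Seelmann \cite[Prop.~2.1]{Seel} with the Dolbeault--Esteban--S\'er\'e
minimax principle for spectral gaps. The pattern of a two-sided operator inequality
followed by monotonicity is theirs. They apply it to the operators themselves,
where, in the absence of a lower bound, monotonicity of the eigenvalues is the
difficult point. We apply it to the inverses, where Theorem~\ref{ThmMinMax} is
enough. Reaching interior eigenvalues through the resolvent is itself a classical
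device, see e.g.\ \cite[Sec.~2]{BH}, and the implication from
$\|Xx\|\leq\|Yx\|$ to $X\leq Y$ in Step~1 is the compact case of the
L\"owner--Heinz inequality \cite[Thm.~V.4.12]{Kato}.
\end{Rem}

\section{Proof of Main Theorem 1}\label{SctProof}

It remains to construct the covering used in the introduction. The sets
\begin{align*}
  U_c:=\{g\in\Rm(M)\mid c\notin\spec\Dirac^g\},\qquad c\in\R,
\end{align*}
cover $\Rm(M)$, because each spectrum is countable.

\begin{Thm}[local continuity]\label{ThmLocal}
For every $c\in\R$ the set $U_c$ is open and the map $U_c\to(\Mon,d_a)$,
$g\mapsto\spc_c^g$, is continuous.
\end{Thm}

\begin{proof}
Fix $g\in U_c$. The resolvent $(\Dirac^g-c)^{-1}$ is bounded from $L^2$ to $H^1$,
so Theorem~\ref{ThmIdent} gives
\begin{align*}
  \eta(h):=\|(\Dirac^h_g-\Dirac^g)(\Dirac^g-c)^{-1}\|\to0\qquad\text{as }h\to g.
\end{align*}
Whenever $\eta(h)<1$, Lemma~\ref{LemComparison} applies to $T=\Dirac^g-c$ and
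$S=\Dirac^h_g-c$. It shows first that $h\in U_c$, so $U_c$ is open. Since
$\spc_T=\spc_c^g-c$ and $\spc_S=\spc_c^h-c$, it also shows that for each $j\in\Z$
there is a real $\tau$ with
\begin{align*}
  \spc_c^h(j)-c=e^{\tau}\,(\spc_c^g(j)-c), && |\tau|\leq-\ln(1-\eta(h)).
\end{align*}
The function $y(t):=c+e^t(\spc_c^g(j)-c)$ has $y(0)=\spc_c^g(j)$ and
$y(\tau)=\spc_c^h(j)$. By the Cauchy--Schwarz inequality in $\R^2$,
\begin{align*}
  |(\arsinh y)'|=\frac{|y-c|}{\sqrt{1+y^2}}\leq\sqrt{1+c^2}.
\end{align*}
Integrating from $0$ to $\tau$ and taking the supremum over $j$, we find
\begin{align}\label{EqModulus}
  d_a(\spc_c^h,\spc_c^g)\leq-\sqrt{1+c^2}\,\ln(1-\eta(h)),
\end{align}
and the right-hand side tends to $0$ as $h\to g$.
\end{proof}

\begin{Thm}[the covering of enumerations]\label{ThmCovering}
Let $E\subset\Rm(M)\times\Mon$ be the subspace of all pairs $(g,u)$ in which $u$ is
an enumeration of $\Dirac^g$. Then $p:E\to\Rm(M)$, $(g,u)\mapsto g$, is a covering.
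\end{Thm}

\begin{proof}
The preimage $p^{-1}(U_c)$ is the disjoint union of the open sets
\begin{align*}
  V_k:=\{(g,u)\in E\mid u(k-1)<c<u(k)\},\qquad k\in\Z .
\end{align*}
The restriction $p:V_k\to U_c$ has the inverse $g\mapsto(g,\spc_c^g.(-k))$, which
is continuous by Theorem~\ref{ThmLocal}. Thus each of the open sets $U_c$ is evenly
covered.
\end{proof}

This completes the proof of both Main Theorems.

\begin{Rem}[uniqueness and rate]
By Theorem~\ref{ThmLifting}, one may prescribe the enumeration
$\widehat{\spc}^{g_0}$ at one metric $g_0$, and this determines $\widehat{\spc}$.
Over a ball around $g$ contained in $U_c$, the section stays in one sheet $V_k$.
Hence \eqref{EqModulus} and Theorem~\ref{ThmIdent} also give
$d_a(\widehat{\spc}^h,\widehat{\spc}^g)=O(\|h-g\|_{\mathcal{C}^1})$ as $h\to g$.
\end{Rem}

\appendix
\section{Appendix}

For completeness we derive Theorem~\ref{ThmIdent} from the construction of
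Bourguignon and Gauduchon \cite{BG}, see also \cite{Maier}.

\begin{proof}[Proof of Theorem \ref{ThmIdent}]
Write $h=g(a\,\cdot,\cdot)$ with a positive $g$-symmetric endomorphism $a$ of $TM$.
Put $b:=a^{-1/2}$ and $f:=(\det a)^{1/4}$, so that $dv_h=f^2\,dv_g$.

\step{1}{the unitary map}
The endomorphism $b$ carries $g$-orthonormal frames to $h$-orthonormal frames. The
path $(1-t)\id+tb$, $t\in[0,1]$, of automorphisms of the oriented frame bundle
lifts uniquely to a path of automorphisms of the topological spin structure that
starts at the identity. Its endpoint $\tilde b$ maps $\operatorname{Spin}^gM$
equivariantly onto $\operatorname{Spin}^hM$, and so induces a smooth fibrewise
isometry $\beta:\Sigma^gM\to\Sigma^hM$. The map $W:=f^{-1}\beta$ is unitary between
the $L^2$-spaces and identifies the $H^1$-spaces. Set
$\Dirac^h_g:=W^{-1}\Dirac^hW$, and note that $\Dirac^g_g=\Dirac^g$.

\step{2}{the estimate}
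Over a coordinate ball choose an oriented $g$-orthonormal frame $(e_i)$ and a spin
lift of it. This lift and its image under $\tilde b$ trivialize the two spinor
bundles, and $\beta$ becomes the identity. With the constant Clifford matrices
$\gamma_i$, the local formula for $\Dirac^h$ gives
\begin{align*}
  \Dirac^h_g=\sum_i\gamma_i\Big(\partial_{be_i}-(\partial_{be_i}\ln f)
  +\tfrac14\sum_{k,l}h\big(\nabla^h_{be_i}(be_k),be_l\big)\gamma_k\gamma_l\Big).
\end{align*}
The coefficients of this first order operator are smooth functions of the base
point and the $1$-jet of $h$. On a compact subset of the ball they therefore differ
from those of $\Dirac^g$ by $O(\|h-g\|_{\mathcal{C}^1})$ in the supremum norm.
Finitely many such compact sets cover $M$, and the estimate follows.
\end{proof}

\end{document}
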